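\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cart}{\mathbin{\square}}

\begin{document}

\title{Ramsey Numbers That Collapse When Any Vertex Is Deleted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{deck} of a graph $G$ is the multiset of its vertex-deleted subgraphs $G-v$. Conlon, Fox, and Sudakov conjectured that every graph in the deck has Ramsey number within a constant factor of $r(G)$. Wigderson found a counterexample with one exceptional vertex, and conjectured that the statement still holds for at least half of the deck. We show that it can fail for the whole deck: for every large $k$, there are infinitely many $2$-connected graphs $G$ with
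\[r(G)\ge k^{7/6}|G|\qquad\text{and}\qquad r(G-v)\le k(\log k)^6|G|\quad\text{for every }v\in V(G).\]
The lower bound comes from a homotopical obstruction, which is arranged so that the loss of any one vertex removes it.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Ramsey number} $r(G)$ of a graph $G$ is the least $N$ for which any red/blue coloring of the edges of $K_N$ produces a copy of $G$ in a single color. Its order of magnitude is known for many families of sparse graphs (see the survey \cite{CFSsurvey}), but much less is known about how it responds to a small change in $G$. The basic question of this kind asks how far $r(G)$ can fall when a vertex is deleted.

In 2020, while studying the Ramsey numbers of random graphs, Conlon, Fox, and Sudakov conjectured that $r(G)=O(r(G-v))$ for every graph $G$ and every vertex $v$ \cite{CFS}. They proved this for graphs of edge density bounded away from zero, and they showed that $r(G)\le 2n\cdot r(G-v)$ for all $n$-vertex graphs. In 2022, Wigderson disproved their conjecture and improved their bound \cite{Wigderson}, showing that
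\begin{enumerate}
\item some $n$-vertex graph $G$ has a vertex $v$ with $r(G)=\Omega(\log n)\cdot r(G-v)$,
\item every $n$-vertex graph $G$ and vertex $v$ satisfy $r(G)=O(\sqrt{n\log n})\cdot r(G-v)$.
\end{enumerate}
The graph in (1) is a clique with many pendant edges at one vertex, and only the deletion of that vertex changes the order of its Ramsey number. Wigderson therefore proposed an average-case version of the original conjecture.

\begin{conjecture}[Due to Wigderson, {\cite[Section 6]{Wigderson}}]\label{conj}
There is a constant $c>0$ such that, in every graph $G$, at least half of the vertices $v$ satisfy $r(G-v)\ge c\cdot r(G)$.
\end{conjecture}

In this paper, we prove that for every sufficiently large $k$, there are infinitely many $2$-connected graphs $G$ such that
\[r(G)\ge k^{7/6}|G|\qquad\text{and}\qquad r(G-v)\le k(\log k)^6|G|\quad\text{for every }v\in V(G).\]
Thus Conjecture \ref{conj} is false, even if ``half of the vertices'' is weakened to ``one vertex.'' The result also confirms a second conjecture from \cite{Wigderson}, that $r(G)/r(G-v)$ can be unbounded when $G-v$ is connected.

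\subsection{Outline}
In Section \ref{sec:construction}, we build $G$ from a clique $K_k$, a spanning expander $Z$, and a binary tree of small gadgets. Every vertex of $G$ is the apex of a cone over a leaf of this tree.

In Section \ref{sec:lower}, we prove the lower bound by blowing up a graph $T$ of large girth and small independence number. Brandt used such colorings against expanders \cite{Brandt}. We follow closed walks up to homotopy through $4$-cycles, a technique used for graph homomorphisms by Wrochna \cite{Wrochna}, among others. Together, the cones force any map from $G$ to $T$ to factor through a tree on $Z$, and an expander cannot be spread thinly over a tree.

In Section \ref{sec:upper}, we show that once a vertex is missing, the rest of $G$ can be spread thinly over a long subdivision. We convert this into an upper bound with the regularity method of Chv\'atal, R\"odl, Szemer\'edi, and Trotter \cite{CRST}. Homomorphisms with small preimages were used to transfer Ramsey bounds by Allen, Brightwell, and Skokan \cite{ABS} and by Lee \cite{Lee}.

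In Section \ref{sec:conclusion}, we combine the two bounds and list some open problems. Conjecture \ref{conj} was aimed at a concentration result for random graphs. Appendix \ref{sec:random} shows that this result is true nonetheless, as a short consequence of recent work of Dragani\'c and Sudakov \cite{DS}.

\section{The Construction}\label{sec:construction}

\subsection{Preliminaries}
We write $|H|$ for the number of vertices of $H$, and logarithms are natural unless a base is shown. A \emph{homomorphism} sends edges to edges. The \emph{load} of a map is the largest size of the preimage of a vertex. The \emph{$\ell$-subdivision} of a graph replaces each edge by a path of length $\ell$. The two \emph{sides} of a bipartite graph are always labeled $0$ and $1$.

\begin{definition}
To add a \emph{cone} over a bipartite graph $H$, we add a new vertex, the \emph{apex}, to one of the sides and join it to every vertex of $H$ on the other side.
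\end{definition}

\begin{definition}
Let $H$ and $H'$ be disjoint bipartite graphs, and let $\pi\colon H\to H'$ be a side-preserving homomorphism. To \emph{tie $H$ to $H'$ along $\pi$}, we add the edge $\pi(z)z'$ for every edge $zz'$ of $H$ with $z$ on side $0$. Two copies of the same graph are tied along the identity.
\end{definition}

The new edges meet $H'$ only in side $0$. If $\varphi$ is a homomorphism defined on $H'$, then $\varphi$ and $\varphi\circ\pi$ together form a homomorphism on the tied graph.

\begin{definition}
Let $X$ be a connected bipartite graph with a distinguished edge $o_0o_1$, where $o_i$ is on side $i$. Put $\kappa(x)=o_i$ for $x$ on side $i$. The \emph{junction} is the bipartite graph whose side $i$ consists of all ordered pairs of vertices from side $i$ of $X$, with two pairs adjacent when they are adjacent in both coordinates. It contains three copies of $X$: the \emph{diagonal} $\{(x,x)\}$ and the two \emph{axes} $\{(x,\kappa(x))\}$ and $\{(\kappa(x),x)\}$.
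\end{definition}

Each coordinate projection is a homomorphism from the junction to $X$. It acts as the identity on the diagonal and on one axis, and as $\kappa$ on the other axis.

We also need a standard tower of expanders. For $i\ge3$, let $\Gamma_i$ be the Cayley graph of $\mathrm{SL}_2(\mathbb Z/3^i\mathbb Z)$ with respect to $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and their inverses. This graph is connected and $4$-regular, and reduction modulo $3^i$ is a $27$-fold covering $\Gamma_{i+1}\to\Gamma_i$.

\begin{lemma}[Due to Selberg, see \cite{Lubotzky}, and to Margulis, \cite{Margulis}]\label{lem:selberg}
There is a constant $\gamma\in(0,1)$ such that every $\Gamma_i$ has second smallest Laplacian eigenvalue at least $\gamma$. Moreover, $\Gamma_i$ has girth at least $i$.
\end{lemma}

The first assertion is also a special case of the main theorem of \cite{BV}. The second holds because the two matrices generate a free subgroup of $\mathrm{SL}_2(\mathbb Z)$, and the entries of a word of length less than $i$ have absolute value at most $3^{i-1}$.

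\subsection{Notation}
Fix integers $k,i_1,i_2,i_3$, where $k$ is sufficiently large and each of the others is sufficiently large in terms of those before it. Put $\ell=2\lceil(\log k)^3\rceil$. The following objects are used until the end of Section \ref{sec:conclusion}.
\begin{itemize}
\item Let $X_i$ be the $\ell$-subdivision of $\Gamma_i$, with $V(\Gamma_i)$ on side $0$. Its sides have sizes $(\ell-1)|\Gamma_i|$ and $\ell|\Gamma_i|$, and there is a $27$-fold covering $X_{i+1}\to X_i$. Write $X=X_{i_1}$ and $Y=X_{i_2}$, and fix an edge $o_0o_1$ of $X$.
\item Let $J_i$ be the union of $X_{i_1},X_{i_1+1},\dots,X_i$, with each graph tied to the previous one along the covering. Its maximum degree is at most $112$.
\item Let $J=J_{i_2}$. Then $|J|\le2|Y|$, and the coverings give a homomorphism $J\to X$ of load $|J|/|X|$. Let $X^+$ and $J^+$ be obtained from $X$ and $J$ by adding $k-1$ vertices that form a $K_k$ with $o_0$. We assign these vertices to side $0$.
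\item Let $E$ be a new copy of $J_{i_3}$ with a cone over $X_{i_1}$, and let $t=|E|$. Then $t\le3\ell|\Gamma_{i_3}|$, and each side of $E$ has at least $t/3$ vertices.
\item Let $Y^*$ be the $2$-subdivision of $Y$, so that $2|Y|\le|Y^*|\le4\ell|\Gamma_{i_2}|$. If $y\in V(Y^*)$ subdivides an edge of $Y$, let $e_y$ be that edge. Otherwise, let $e_y$ be any edge of $Y$ containing $y$.
\item Let $Z$ be the Cartesian product $Y^*\cart E$, which is bipartite, and let $n=|Z|=t|Y^*|$. The sets $B_y=\{y\}\times V(E)$ are the \emph{blocks}. Let $Z_0$ be one fixed layer $Y^*\times\{w\}$.
\item For $z\in B_y$, let $h(z)$ be the end of $e_y$ whose side in $Y$ has the same label as the side of $z$ in $Z$.
\end{itemize}

\begin{lemma}\label{lem:home}
The map $h$ has load at most $9t$. Let $F$ be a graph on $V(Z)$ in which every edge joins opposite sides, and either lies in a block or joins blocks $B_y,B_{y'}$ with $y,y'$ adjacent in $Y^*$. Then $h$ is a homomorphism from $F$ to $Y$, and
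\[\dist_Y(h(z),h(z'))\le\tfrac12\dist_F(z,z')+2\qquad\text{for all }z,z'.\]
\end{lemma}

\begin{proof}
A vertex of $Y$ lies in $e_y$ for at most nine choices of $y$, which bounds the load. If $y$ and $y'$ are equal or adjacent, then $e_y$ and $e_{y'}$ share a vertex. Hence the side-$0$ end of either edge is adjacent to the side-$1$ end of the other, and $h$ is a homomorphism. Finally, if $z\in B_y$, then $h(z)$ is within distance $2$ of $y$ in $Y^*$. So $h(z)$ and $h(z')$ are within distance $\dist_F(z,z')+4$ in $Y^*$, and distances in $Y$ are half as large.
\end{proof}

\subsection{The Graphs $S$ and $G$}
We first build a graph $S$ in four steps. In a binary tree, every internal node has exactly two children.
\begin{enumerate}
\item Take disjoint copies of $J^+$ and $Z$, and tie $Z_0$ to $Y\subset J$ along $h$.
\item For each $y\in V(Y^*)$ and $j\in\{1,2\}$, take a rooted binary tree $\mathcal T_{y,j}$ with $t$ leaves and depth $\lceil\log_2t\rceil$. Make the roots of these trees the leaves of one more binary tree, the \emph{top tree}. Call the combined tree $\mathcal T$.
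\item Place a junction at each internal node of $\mathcal T$. Place a copy of $X$ at each leaf, and regard this copy as its own diagonal. At each internal node, tie the diagonals of the two children to the two axes, one to each. Tie the diagonal of the root to $X\subset J$.
\item Add a cone over the copy of $X$ at each leaf. Choose the sides of the apexes so that, on each side, $\mathcal T_{y,j}$ has as many apexes as $B_y$ has vertices.
\end{enumerate}

Let $W_{y,j}$ be the set of vertices placed at the nodes of $\mathcal T_{y,j}$, together with its apexes. Let $\Theta$ consist of the vertices of $J^+$, of $Z_0$, and of the junctions at all nodes of the top tree, including the roots of the trees $\mathcal T_{y,j}$. The size of $\Theta$ does not depend on $t$, and
\begin{equation}\label{eq:edges}
\text{every edge of $S$ lies within $\Theta$, within $Z$, or within a single set $W_{y,j}$.}
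\end{equation}

We now glue $S$ onto $Z$ by a random map $\sigma\colon V(S)\to V(Z)$ that is the identity on $Z$. Assign the vertices of $W_{y,j}$ to the block $B_y$, and assign all other vertices outside $Z$ to one fixed block. Each block is assigned at most $5t|X|^2$ vertices other than apexes. For each block $B_y$ and each side, split the assigned vertices on that side into at most $20|X|^2$ \emph{classes}: the apexes in $W_{y,1}$ form one class, those in $W_{y,2}$ form another, and every other class has size at most $t/3$. On each class, independently, let $\sigma$ be a uniformly random injection into the corresponding side of $B_y$.

Let $G$ be the simple graph on $V(Z)$ whose edges are the pairs $\sigma(u)\sigma(u')$ with $uu'$ an edge of $S$ and $\sigma(u)\ne\sigma(u')$. Each vertex of $B_y$ is the image of exactly one apex in $W_{y,1}$ and exactly one in $W_{y,2}$.

\begin{lemma}\label{lem:degrees}
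Suppose $\sigma$ is injective on $\Theta$. Then $G$ is $2$-connected, contains $K_k$, and has maximum degree at most $50|X|^3$. Every vertex of $G$ has at most $150$ neighbors outside its own block.
\end{lemma}

\begin{proof}
The spanning subgraph $Z$ is a Cartesian product of two nontrivial connected graphs, so it is $2$-connected. The clique of $J^+$ lies in $\Theta$, so its image is a $K_k$. The graph $S$ has maximum degree at most $2|X|$, and $\sigma$ has load at most $20|X|^2+1$, which gives the degree bound.

By \eqref{eq:edges}, an edge between different blocks belongs to $Z$ or is the image of an edge within $\Theta$. A vertex meets at most four edges of the first kind. The clique is mapped into one block, and the other edges within $\Theta$ form a graph of maximum degree at most $120$. So a vertex meets at most $120$ edges of the second kind.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

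In this section, we show that $r(G)\ge k^{7/6}n$. The coloring is a blow-up of the following graph.

\begin{lemma}[Due to Erd\H{o}s, \cite{Erdos}]\label{lem:erdos}
There is a graph $T$ on at least $k^{6/5}$ vertices with girth at least $5$ and no independent set of size $k$.
\end{lemma}

\begin{proof}
Take a random graph on $M=2\lceil k^{6/5}\rceil$ vertices with edge probability $p=M^{-4/5}$. The expected number of cycles of length $3$ or $4$ is $o(M)$. The probability of an independent $k$-set is at most $(Me^{-p(k-1)/2})^k=o(1)$. Delete a vertex from each short cycle.
\end{proof}

Fix a map $f\colon V(S)\to V(T)$ that sends adjacent vertices to adjacent or equal vertices. Orient the edges of $T$, and consider the free group that they generate. The \emph{word} of a walk in $S$ is the product of the edges traversed by its image, where a backward traversal contributes an inverse and a stationary step contributes nothing.

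\begin{definition}
A connected subgraph of $S$ is \emph{flat} if each of its closed walks has trivial word.
\end{definition}

Changing the base point of a closed walk conjugates its word, so flatness may be checked at any one base point. The image of a closed walk of length $4$ traces out a tree in $T$, so its word is trivial. Consequently, the word of a walk does not change when we replace one internal vertex by another common neighbor of its predecessor and successor. We call this operation a \emph{switch}.

\begin{lemma}\label{lem:flat}
The following hold for connected bipartite subgraphs of $S$.
\begin{enumerate}
\item If there is a cone over $H$, then $H$ is flat.
\item If $H$ is tied to $H'$ along $\pi$ and $H'$ is flat, then $H$ is flat. The converse holds when $\pi$ is an isomorphism.
\item If both axes of a junction are flat, then so is its diagonal.
\item If $Z_0$ and some block are flat, then so is $Z$.
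\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a closed walk in $H$ based at a neighbor of the apex, and switch every second vertex to the apex. The result is a closed walk in a star, whose word cancels completely.

(2) Take a closed walk $\omega$ in $H$. Switch each vertex $z$ on side $0$ to $\pi(z)$, and then do the same on side $1$, changing the base point when needed. This shows that $\omega$ and $\pi(\omega)$ have conjugate words.

(3) Let $\omega$ be a closed walk in $X$ based at $o_0$, and let $\beta=\kappa(\omega)$, which runs back and forth along $o_0o_1$. The walks $(\omega,\omega)$ and $(\omega\beta,\omega\beta)$ in the junction have the same word.

In $X$, a switch turns a segment $x',x,y,x$ into $x',x,x',x$. This moves a back-and-forth step from $x$ to the preceding vertex $x'$. In this way, we can move each back-and-forth step of $\beta$ to the start of $\omega$, and then switch its middle vertex to $o_1$. Hence $\omega\beta$ can be turned into $\beta\omega$ by switches. Performing them in the second coordinate turns $(\omega\beta,\omega\beta)$ into $(\omega\beta,\beta\omega)$ by switches in the junction. The last walk is a closed walk in one axis followed by a closed walk in the other, so its word is trivial.

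(4) In $Z$, a switch interchanges two consecutive steps taken in different coordinates. Base a closed walk at the vertex shared by $Z_0$ and the flat block, and move all steps in the $Y^*$-coordinate to the front. The result is a closed walk in $Z_0$ followed by a closed walk in the block.
\end{proof}

\begin{lemma}\label{lem:fiber}
The restriction of $f$ to $Z$ has load at least $\gamma n/(768\ell^2)$.
\end{lemma}

\begin{proof}
We first apply Lemma \ref{lem:flat} to show that $Z$ is flat. The leaves of $\mathcal T$ are flat by (1). Moving toward the root with (2) and (3), we find that every diagonal is flat. By (2), so are $X,X_{i_1+1},\dots,Y$, and $Z_0$, in this order.

Now consider a block, which is a copy of $E$. By (1) and (2), each of its levels $X_i$ is flat. We check that the whole block is flat. Given a closed walk, consider the highest level $X_i$ that it visits, and suppose that $i>i_1$. If $z$ is a side-$0$ vertex of $X_i$ on the walk, then both of its neighbors on the walk lie in $X_i$, so we may switch $z$ to its image in $X_{i-1}$. After all such switches, both neighbors of each remaining vertex of $X_i$ are adjacent to its image in $X_{i-1}$, so we may switch these vertices too. Repeating this moves the walk into $X_{i_1}$ and its cone, where the argument for (1) applies. Thus $Z$ is flat by (4).

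Fix $z_0\in V(Z)$, and let $g(z)$ be the word of any walk in $Z$ from $z_0$ to $z$. This is well defined by flatness. The map $g$ sends adjacent vertices to adjacent or equal vertices of the Cayley graph of the free group, which is a tree. Moreover, $g(z)$ determines $f(z)$, since its reduced form is a walk in $T$ from $f(z_0)$ to $f(z)$. It therefore suffices to bound the load of $g$.

The graph $Z$ contains a subdivision of the $8$-regular graph $\Pi=\Gamma_{i_2}\cart\Gamma_{i_3}$. Let $\nu=|\Pi|\ge n/(12\ell^2)$. The Laplacian eigenvalues of $\Pi$ are sums of those of its factors. By Lemma \ref{lem:selberg}, at least $\gamma|A|(\nu-|A|)/\nu$ edges of $\Pi$ leave any set $A\subseteq V(\Pi)$.

Choose a vertex $x$ of the tree such that each component left by its removal receives at most $\nu/2$ vertices of $\Pi$. If $x$ itself receives at least $\nu/4$ of them, we are done. Otherwise, some union of these components receives a set $A$ with $\nu/4\le|A|\le\nu/2$. At least $\gamma\nu/8$ edges of $\Pi$ leave $A$, and the corresponding paths in $Z$ all meet $g^{-1}(x)$. No vertex lies on more than eight of these paths, so $|g^{-1}(x)|\ge\gamma\nu/64$.
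\end{proof}

\begin{lemma}\label{lem:lower}
If $\sigma$ is injective on $\Theta$, then $r(G)\ge k^{7/6}n$.
\end{lemma}

\begin{proof}
Replace each vertex of $T$ by a part of size $\lfloor\gamma n/(800\ell^2)\rfloor$. Color an edge blue if its ends lie in the same part or in parts adjacent in $T$, and red otherwise. There is no red $K_k$, and hence no red $G$. A blue copy of $G$, composed with $\sigma$, would give a map $f$ contradicting Lemma \ref{lem:fiber}. Since $|T|\ge k^{6/5}$ and $k$ is large, the coloring has at least $k^{7/6}n$ vertices.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In Section \ref{sec:gluing}, we choose $\sigma$. In Section \ref{sec:mapping}, we find a homomorphism of small load from each $G-v$ to $J^+$. In Section \ref{sec:embedding}, we use it to bound $r(G-v)$. Throughout, let
\[\rho=20i_2+4\qquad\text{and}\qquad L=6\rho+5.\]
In the first two subsections, implicit constants may depend on $k$, $i_1$, and $i_2$, but not on $t$.

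\subsection{Choosing the Gluing}\label{sec:gluing}
Let $\widehat S$ be obtained from $S$ by adding a \emph{gluing edge} $u\sigma(u)$ for every vertex $u$ outside $Z$. For $v\in B_y$ and $j\in\{1,2\}$, let $a_j=a_j(v)$ be the apex in $W_{y,j}$ with $\sigma(a_j)=v$. Let $S_j=S_j(v)$ be the subgraph of $S$ induced by $\Theta$ and the vertices placed along the path in $\mathcal T$ from the root to the leaf of $a_j$. The graph $S_j$ does not contain $a_j$, and it has $O(\log t)$ vertices.

The next lemma says that the gluing leaves at least one of $S_1$ and $S_2$ undisturbed. This is the reason for giving each block two trees.

\begin{lemma}\label{lem:gluing}
There is a choice of $\sigma$ with the following property. For every $v\in V(Z)$, there is a $j\in\{1,2\}$ such that no path of length at most $L$ in $\widehat S-\{a_1,a_2\}$ with both ends in $S_j$ contains a gluing edge.
\end{lemma}

\begin{proof}
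Let $U$ be a fixed set of $O(\log t)$ vertices, and consider a sequence of at most $2L$ distinct pairs of vertices. Call an end of a pair \emph{known} if it is within distance $L$ in $S$ of $U$ or of an end of an earlier pair. The sequence is a \emph{$U$-sequence} if every pair has a known end. A pair is \emph{closing} if both of its ends are known.

The graph $S$ has $O(t)$ vertices and maximum degree $O(1)$. Hence there are at most $(\log t)^{O(1)}t^{q-b}$ $U$-sequences of length $q$ with at least $b$ closing pairs. Each class is injected into a set of size at least $t/3$, so $q$ given pairs are all gluing edges with probability $O(t^{-q})$. Therefore,
\begin{equation}\label{eq:closing}
\mathbb P(\text{some $U$-sequence of gluing edges has at least $b$ closing pairs})\le(\log t)^{O(1)}t^{-b}.
\end{equation}
The same bound holds if we condition on the images of two apexes and consider only sequences avoiding those apexes.

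A \emph{$U$-shortcut} is a path of length at most $L$ in $\widehat S$ whose ends lie in $U$ and whose first and last edges are gluing edges (possibly the same edge). Its gluing edges, in order, form a $U$-sequence whose last pair is closing. Let $U_0$ be the set of vertices within distance $L$ of $\Theta$ in $S$. By \eqref{eq:closing} with $b=1$, with probability $1-o(1)$ there is no $U_0$-shortcut.

Now fix $v$, and condition on which apexes are $a_1$ and $a_2$. Let $U_j$ be the set of vertices within distance $L$ of $S_j$ in $S$, and let $U=U_1\cup U_2$. By \eqref{eq:edges}, we have $U_1\cap U_2=U_0$. Suppose that there is no $U_0$-shortcut, but the property fails at $v$. Trimming the two offending paths gives a $U_1$-shortcut $P_1$ and a $U_2$-shortcut $P_2$, both avoiding $a_1$ and $a_2$. We claim that they yield a $U$-sequence with two closing pairs.

First, suppose that some gluing edge of $P_2$ is not on $P_1$. List the gluing edges of $P_1$ in order, followed by the remaining gluing edges of $P_2$ in order. This is a $U$-sequence, and the last pair of each of the two groups is closing.

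Otherwise, every gluing edge of $P_2$ is on $P_1$. Some end $u$ of $P_2$ lies outside $U_0$, and hence outside $U_1$. Thus $u\in U$ is an internal vertex of $P_1$. The last gluing edge of $P_1$ before $u$ is closing, and so is the final edge of $P_1$. This proves the claim.

By \eqref{eq:closing} with $b=2$, this situation has probability at most $(\log t)^{O(1)}t^{-2}$. A union bound over the $O(t)$ choices of $v$ finishes the proof.
\end{proof}

From now on, fix $\sigma$ as in Lemma \ref{lem:gluing}. Two vertices with the same image are joined by a path of at most two gluing edges. Hence $\sigma$ is injective on the graph $S_j$ that the lemma supplies, and in particular on $\Theta$.

\subsection{Mapping $G-v$ to $J^+$}\label{sec:mapping}
We will prescribe a homomorphism on $\sigma(S_j)$ and use $h$ almost everywhere else. The following lemma passes from one to the other.

\begin{lemma}\label{lem:extend}
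Let $F$ be as in Lemma \ref{lem:home}, let $A\subseteq V(F)$, and let $\varphi\colon A\to V(J^+)$. Suppose that any $a,a'\in A$ with $\dist_F(a,a')\le2\rho+1$ satisfy one of the following:
\begin{enumerate}
\item $\varphi(a)=h(a)$ and $\varphi(a')=h(a')$,
\item $\varphi(a)=\varphi(a')$ and $h(a)=h(a')$.
\end{enumerate}
Then $\varphi$ extends to a homomorphism $F\to J^+$ that agrees with $h$ at every vertex at distance at least $\rho$ from $A$.
\end{lemma}

\begin{proof}
Every vertex of $J^+$ is within distance $2i_2+|X|$ of $o_0$, and $o_0$ lies in a triangle. So for each ordered pair $x,x'$ of vertices of $J^+$, we can fix a walk $\omega(x,x')$ from $x$ to $x'$ whose length is even and at most $10i_2$.

Let $A'=\{a\in A:\varphi(a)\ne h(a)\}$ and $d(z)=\dist_F(z,A')$. If $d(z)>\rho$, set $\varphi(z)=h(z)$. By hypothesis, this case includes all of $A\setminus A'$.

Suppose that $d(z)\le\rho$, and let $a\in A'$ be nearest to $z$. By hypothesis, the pair $(\varphi(a),h(a))$ does not depend on the choice of $a$. Let $\omega_z$ be the walk $\omega(\varphi(a),h(a))$ followed by the shortest path in $Y$ from $h(a)$ to $h(z)$. This path is unique, since $Y$ has girth at least $\ell i_2>2\rho+2$. Let $m(z)$ be the length of $\omega_z$. Since $Y$ is bipartite, Lemma \ref{lem:home} gives
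\[m(z)\equiv d(z)\pmod 2\qquad\text{and}\qquad m(z)\le10i_2+\tfrac12d(z)+2.\]
Let $\varphi(z)$ be the vertex reached after $\min(d(z),m(z))$ steps of $\omega_z$. This agrees with the prescribed value when $d(z)=0$. When $d(z)=\rho$, we have $m(z)\le\rho$, and so $\varphi(z)=h(z)$.

Now let $zz'$ be an edge of $F$. If $d(z),d(z')\ge\rho$, its image is the edge $h(z)h(z')$. Otherwise, $d(z),d(z')\le\rho$, and the hypothesis shows that $z$ and $z'$ use the same pair $(\varphi(a),h(a))$. By the girth of $Y$, one of $\omega_z$ and $\omega_{z'}$ extends the other by one step. The numbers $\min(d(z),m(z))$ and $\min(d(z'),m(z'))$ differ by at most one and have opposite parity. Thus $\varphi(z)$ and $\varphi(z')$ are consecutive on the longer walk.
\end{proof}

\begin{lemma}\label{lem:hom}
For every $v\in V(G)$, there is a homomorphism $G-v\to J^+$ of load at most $10t$.
\end{lemma}

\begin{proof}
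Let $j$ be given by Lemma \ref{lem:gluing}. Define $\psi\colon S_j\to J^+$ as follows.
\begin{itemize}
\item On $J^+$, use the identity. On $Z_0$, use $h$.
\item On the copy of $X$ at the leaf of $a_j$, use the identity map to $X$.
\item At each junction on the path from the root to this leaf, use the projection that is the identity on the axis tied to the next node of the path.
\item At every other junction in $\Theta$, send side $0$ to $o_0$ and side $1$ to $o_1$.
\end{itemize}
Two tied copies of $X$ in $S_j$ are either both mapped by the identity or both mapped by $\kappa$. Hence $\psi$ is a homomorphism. Let $A=\sigma(V(S_j))$, and put $\varphi(\sigma(u))=\psi(u)$ for $u\in V(S_j)$. This is well defined because $\sigma$ is injective on $S_j$.

Call an edge of $S-\{a_1,a_2\}$ \emph{free} if it is not an edge of $S_j$. Let $F$ be the graph on $V(Z)$ formed by the images of the free edges. By \eqref{eq:edges}, $F$ satisfies the hypothesis of Lemma \ref{lem:home}. Since $\sigma(a_1)=\sigma(a_2)=v$, every edge of $G-v$ lies in $F$ or in $\sigma(S_j)$.

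We verify the hypothesis of Lemma \ref{lem:extend}. Let $u,u'$ be distinct vertices of $S_j$ whose images are within distance $2\rho+1$ in $F$. Then $u$ and $u'$ are joined in $\widehat S-\{a_1,a_2\}$ by a path of free edges and gluing edges, of length at most $(2\rho+1)+2(2\rho+2)=L$. By the choice of $j$, this path has only free edges. By \eqref{eq:edges}, it lies in $Z$ or in a single set $W_{y',j'}$.

In the first case, $u$ and $u'$ lie in $Z_0$, so condition (1) holds. In the second case, since $a_j$ has been removed, the only free edges that meet $S_j$ tie a child outside $S_j$ to an axis in $S_j$. Such edges meet the axis in side $0$, and $\psi$ acts on that axis as $\kappa$. Hence $\psi(u)=\psi(u')=o_0$. Also, $\sigma(u)$ and $\sigma(u')$ both lie in side $0$ of $B_{y'}$, so they have the same image under $h$. Thus condition (2) holds.

Lemma \ref{lem:extend} now extends $\varphi$ to a map that is a homomorphism on $G-v$. Since $|A|=O(\log t)$ and $G$ has maximum degree $O(1)$, this map differs from $h$ at $O(\log t)$ vertices. Its load is therefore at most $9t+O(\log t)\le10t$.
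\end{proof}

\subsection{Embedding $G-v$}\label{sec:embedding}
Let $\lambda=k(\log k)^5$, $\eta_0=4^{-k}/100$, and $c=4^{-151}$.

\begin{definition}
A red/blue edge-colored graph on $m$ vertices is \emph{$\eta$-complete} if it has at most $\eta m^2$ nonadjacent pairs. A homomorphism into it is \emph{monochromatic} if all edges are sent to edges of one color.
\end{definition}

\begin{definition}
A \emph{$(\Delta,b)$-graph} has maximum degree at most $\Delta$ and a vertex partition into parts of size at most $b$, such that every vertex has at most $150$ neighbors outside its part.
\end{definition}

We first handle $X^+$. The proof finds an expanding subgraph by maximizing a density, a device that appears, for example, in \cite{SS}.

\begin{lemma}\label{lem:X}
Let $R$ be an $\eta_0$-complete graph on $m$ vertices, where $1/\eta_0\le m\le|\Gamma_{i_1}|$. Then there is a monochromatic homomorphism $X^+\to R$ whose restriction to $X$ has load at most $\lambda|X|/m$.
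\end{lemma}

\begin{proof}
Let $A_r$ and $A_b$ be the sets of vertices that lie in a red $K_k$ and in a blue $K_k$, respectively. We claim that $A_r$ spans at least $m^2/(100k)$ red edges, or $A_b$ spans at least that many blue edges. Suppose not. One of the sets $A_r\cap A_b$, $A_r\setminus A_b$, $A_b\setminus A_r$, and $V(R)\setminus(A_r\cup A_b)$ has size at least $m/4$. By Tur\'an's theorem, for $2\le q\le4^k$, a $K_q$-free graph on this set misses at least $3m^2/(100q)$ pairs. But the first set spans at most $m^2/(50k)+\eta_0m^2$ pairs in total. The second has no blue $K_k$ and at most $m^2/(100k)+\eta_0m^2$ non-blue pairs, and the third is symmetric. The fourth has at most $\eta_0m^2$ nonadjacent pairs, and it has no clique on $4^k$ vertices because $r(K_k)\le4^k$. Each case is impossible, which proves the claim.

By symmetry, we may assume that there is a red bipartite graph $F$ on $A_r$ with at least $m^2/(200k)$ edges. Write $e(W)$ for the number of edges of $F$ inside a set $W$. Put $\theta=1/\log k$, choose a nonempty set $U\subseteq A_r$ maximizing $e(U)/|U|^{1+\theta}$, and let $d=e(U)/|U|$. Since $|U|\ge d$, we have $(d/m)^{1-\theta}\ge1/(200k)$, and so $d\ge m/(600k)$. By maximality,
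\[e(W)\le d|W|\,(|W|/|U|)^\theta\qquad\text{for all }W\subseteq U.\]
Hence $F[U]$ has minimum degree at least $d$. Moreover, every $W\subseteq U$ with $|W|\le|U|/2$ sends at least $(1-2^{-\theta})d|W|\ge\theta d|W|/2$ edges to $U\setminus W$.

Let $B\subseteq U$ have size at most $\theta d/4$, and let $W_q$ be the ball of radius $q$ about some vertex in $F[U\setminus B]$. This graph has minimum degree at least $d/2$, so $e(W_2)\ge d^2/8$. As long as $|W_q|\le|U|/2$, we have
\[e(W_{q+1})\ge e(W_q)+\theta d|W_q|/4\ge(1+\theta/4)\,e(W_q).\]
Since $e(U)\le m^2\le(600k)^2d^2$, the ball has more than $|U|/2$ vertices after $O((\log k)^2)$ steps, where the implicit constant is absolute. Thus $F[U\setminus B]$ has diameter at most $\ell$. Adding back-and-forth steps, we see that any two of its vertices on the same side, equal or not, are joined by a walk of length exactly $\ell$.

Let $\nu=|\Gamma_{i_1}|$. Map $V(\Gamma_{i_1})$ to one side of $F[U]$ with load at most $2\nu/d$. We route the $2\nu$ edges of $\Gamma_{i_1}$ one at a time along walks of length $\ell$. Call a vertex \emph{busy} if at least $Q=16\nu\ell/(\theta d)$ earlier walks visit it. A walk visits at most $2\ell$ vertices, so at most $\theta d/4$ vertices are busy. Each new walk can therefore avoid all busy vertices other than its own ends. In the end, each vertex is visited by at most $Q+1+8\nu/d$ walks. The resulting homomorphism $X\to F$ has load at most
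\[2\ell\,(Q+1+8\nu/d)=O\big(k(\log k)^4|X|/m\big),\]
again with an absolute constant, and this is at most $\lambda|X|/m$. Finally, the image of $o_0$ lies in a red $K_k$, so the homomorphism extends to $X^+$.
\end{proof}

The next lemma is the embedding argument of \cite{CRST}, carried out one part at a time. This keeps the admissible load independent of $\Delta$.

\begin{lemma}\label{lem:transfer}
For all $\Delta\ge1$ and $\eta>0$, there are $\delta>0$ and $M$ with the following property. For every $\delta$-complete graph $K$ on $N\ge M$ vertices, there is an $\eta$-complete graph $R$ on $m$ vertices, with $1/\eta\le m\le M$, such that $K$ contains a monochromatic copy of every $(\Delta,\delta N)$-graph that has a monochromatic homomorphism to $R$ of load at most $cN/m$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\min(\eta/2,4^{-\Delta}/(8\Delta))$. By the multicolor form of Szemer\'edi's regularity lemma (see \cite{KS}), there is an $M$ such that every red/blue colored graph on $N\ge M$ vertices has disjoint sets $V_1,\dots,V_m$ of a common size $s\ge N/(2m)$, where $1/\eta\le m\le M$, for which all but $\varepsilon m^2$ pairs are $\varepsilon$-regular in both colors. Let $\delta=\min(\eta/24,4^{-\Delta}/(16M))$, and apply this to $K$.

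Join two indices in $R$ if their pair is regular in both colors and has density at least $1/3$ in one of them, and give the edge such a color. A regular pair that gives no edge contains at least $s^2/3$ nonadjacent pairs of $K$. Hence $R$ has at most $(\varepsilon+12\delta)m^2\le\eta m^2$ nonadjacent pairs.

Let $H$ be a $(\Delta,\delta N)$-graph with a homomorphism $\varphi$ of load at most $cN/m$ into, say, the red edges of $R$. We embed $H$ part by part, keeping a candidate set $C(z)$ for each unembedded vertex $z$. Initially, $C(z)=V_{\varphi(z)}$. When we begin a part, we delete all used vertices from the candidate sets of that part. To embed $z$, we choose an unused $x\in C(z)$ that is red-adjacent to at least a quarter of $C(z')$ for each unembedded neighbor $z'$ of $z$. We then restrict these sets to the red neighborhood of $x$.

Just before the part of $z$ begins, $|C(z)|\ge4^{-150}s$. At most $cN/m\le4^{-150}s/2$ vertices of $V_{\varphi(z)}$ have been used, so the deletion removes at most half of $C(z)$. Thus every candidate set always has size at least $4^{-\Delta}s/2\ge\varepsilon s$. By regularity, at most $\Delta\varepsilon s$ choices of $x$ fail the adjacency requirement. At most $\delta N$ further choices have been used by the current part. Since $\Delta\varepsilon s+\delta N\le4^{-\Delta}s/4$, a valid choice always exists.
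\end{proof}

We apply Lemma \ref{lem:transfer} twice, first to pass from $X^+$ to $J^+$ and then from $J^+$ to $G-v$. Two steps are needed because the maximum degree of $G$ depends on $|X|$, although it does not depend on $|J|$.

\begin{lemma}\label{lem:J}
There is an $\eta_1>0$, depending only on $k$, with the following property. If $R$ is an $\eta_1$-complete graph on $m$ vertices and $1/\eta_1\le m\le|J|$, then there is a monochromatic homomorphism $J^+\to R$ of load at most $3\lambda|J|/(cm)$.
\end{lemma}

\begin{proof}
Let $\delta_1$ and $M_1$ be given by Lemma \ref{lem:transfer} for $\Delta=k+150$ and $\eta=\eta_0$, and put $\eta_1=\delta_1/2$. These constants depend only on $k$, so we have $|\Gamma_{i_1}|\ge\max(M_1,k/\delta_1)$.

Form $K$ by replacing each vertex of $R$ by an independent set of size $s=\lceil2\lambda|J|/(cm)\rceil$, and each edge by a complete bipartite graph of the same color. Then $K$ has $N=sm$ vertices and at most $(\eta_1+1/m)N^2\le\delta_1N^2$ nonadjacent pairs. Let $R'$ be the graph that Lemma \ref{lem:transfer} gives for $K$, and let $m'=|R'|$.

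Compose the covering homomorphism $J^+\to X^+$ with the homomorphism $X^+\to R'$ from Lemma \ref{lem:X}. The result is monochromatic and has load at most $\lambda|J|/m'+k\le cN/m'$. Taking the clique as one part and all other vertices as singletons shows that $J^+$ is a $(k+150,\delta_1N)$-graph. Hence $K$ contains a monochromatic copy of $J^+$. Projecting this copy to $R$ gives a homomorphism of load at most $s\le3\lambda|J|/(cm)$.
\end{proof}

\begin{lemma}\label{lem:upper}
Every $v\in V(G)$ satisfies $r(G-v)\le k(\log k)^6n$.
\end{lemma}

\begin{proof}
Let $\delta_2$ and $M_2$ be given by Lemma \ref{lem:transfer} for $\Delta=50|X|^3$ and $\eta=\eta_1$. These constants depend only on $k$ and $i_1$, so we have $|Y^*|\ge|J|\ge\max(M_2,1/\delta_2)$. Let $N=\lceil30\lambda n/c^2\rceil$, and consider any red/blue coloring of $K_N$. Let $R$ be the graph that Lemma \ref{lem:transfer} gives for this coloring, and let $m=|R|$.

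By Lemmas \ref{lem:hom} and \ref{lem:J}, and since $t|J|\le n$, there is a monochromatic homomorphism $G-v\to R$ of load at most
\[10t\cdot\frac{3\lambda|J|}{cm}\le\frac{30\lambda n}{cm}\le\frac{cN}{m}.\]
The blocks have size $t=n/|Y^*|\le\delta_2N$, so $G-v$ is a $(50|X|^3,\delta_2N)$-graph by Lemma \ref{lem:degrees}. Therefore, the coloring contains a monochromatic $G-v$. As $c$ is an absolute constant and $k$ is large, $N\le k(\log k)^6n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The bounds of Sections \ref{sec:lower} and \ref{sec:upper} apply to the same graph, which gives our main result.

\begin{theorem}\label{thm:main}
For every sufficiently large $k$, there are infinitely many $2$-connected graphs $G$, with maximum degree bounded in terms of $k$, such that
\[r(G)\ge k^{7/6}|G|\qquad\text{and}\qquad r(G-v)\le k(\log k)^6|G|\quad\text{for every }v\in V(G).\]
In particular, Conjecture \ref{conj} is false.
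\end{theorem}

\begin{proof}
Fix $i_1$ and $i_2$ in terms of $k$, and let $i_3$ be any sufficiently large integer. Choose $\sigma$ by Lemma \ref{lem:gluing}, so that it is injective on $\Theta$. Lemma \ref{lem:degrees} gives the connectivity and the degree bound, and Lemmas \ref{lem:lower} and \ref{lem:upper} give the two inequalities. The ratio $k^{1/6}/(\log k)^6$ is unbounded.
\end{proof}

We end with two open problems.
\begin{enumerate}
\item {[Rate of growth.]} Since our proof uses the regularity lemma, the ratio in Theorem \ref{thm:main} grows very slowly with $|G|$. When only one vertex is required to cause a drop, Wigderson's example has a logarithmic ratio.
\begin{question}
Are there $n$-vertex graphs $G$ with $r(G)\ge(\log n)^{\Omega(1)}\,r(G-v)$ for every vertex $v$?
\end{question}
\item {[Bounded chromatic number.]} Our graphs are bipartite apart from one clique, but that clique is what excludes a red copy in Lemma \ref{lem:lower}. Does Conjecture \ref{conj} hold for bipartite graphs? More generally, does it hold if the constant may depend on the chromatic number?
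\end{enumerate}

\appendix
\section{Random Graphs}\label{sec:random}

Wigderson noted that a strong enough form of Conjecture \ref{conj} would show that $\log r(G(n,p))$ is concentrated in a window of order $\sqrt n$, which was the original goal of Conlon, Fox, and Sudakov. Here we derive this concentration from two known results instead. The notation of this appendix is independent of the rest of the paper.

\begin{lemma}[Due to Wigderson, \cite{Wigderson}]\label{lem:wig}
If $H$ has a subgraph of minimum degree $d\ge1$, then $r(H)\ge2^{d/2}$. If some coloring of $K_{r(H)-1}$ with no monochromatic $H$ has density at least $\varepsilon$ in both colors, then $r(H)\le(4/\varepsilon)\,r(H-v)$ for every vertex $v$.
\end{lemma}

\begin{lemma}[Due to Dragani\'c and Sudakov, \cite{DS}]\label{lem:ds}
There is a constant $C_0$ with the following property. Let $0<\varepsilon\le1/2$ and $\Delta\ge1$, and let $H$ have maximum degree at most $\Delta$. If $N\ge C_0|H|\,2^{C_0\varepsilon\log_2(1/\varepsilon)\Delta}$, then every red/blue coloring of $K_N$ in which some color has density at most $\varepsilon$ contains a monochromatic $H$.
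\end{lemma}

\begin{theorem}
For every $\xi\in(0,1)$, there is a $C$ such that, for all large $n$ and all $p\in[0,1]$, some interval of length $C\sqrt n$ contains $\log r(G(n,p))$ with probability at least $1-\xi$.
\end{theorem}

\begin{proof}
If $np\le\sqrt n$, then the maximum degree is at most $2\sqrt n$ with probability $1-o(1)$. In that event, Lemma \ref{lem:ds} with $\varepsilon=1/2$ gives $0\le\log r(G(n,p))=O(\sqrt n)$.

Suppose that $np>\sqrt n$. Call a graph on $\{1,\dots,n\}$ \emph{typical} if its maximum degree is at most $2np$ and every induced subgraph $H$ on at least $n/2$ vertices has average degree at least $np/8$. By Chernoff's inequality and a union bound, $G(n,p)$ is typical with probability $1-o(1)$.

Fix $\varepsilon\in(0,1/2]$ with $2C_0\varepsilon\log_2(1/\varepsilon)\le1/64$. Each such $H$ has a subgraph of minimum degree at least $np/16$, so $r(H)-1\ge2^{np/32}-1\ge C_0n2^{np/64}$. By Lemma \ref{lem:ds}, any coloring of $K_{r(H)-1}$ with no monochromatic $H$ has density more than $\varepsilon$ in both colors. By Lemma \ref{lem:wig}, deleting a vertex lowers $\log r(H)$ by at most $\log(4/\varepsilon)$. Hence, if two typical graphs coincide after deleting the same $s\le n/2$ vertices, their values of $\log r$ differ by at most $s\log(4/\varepsilon)$.

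Let $x$ be least with $\mathbb P(\log r\le x)\ge\xi/2$, and let $y$ be greatest with $\mathbb P(\log r\ge y)\ge\xi/2$. The typical graphs in each of these two events have probability at least $\xi/3$. By the bounded differences inequality for vertex exposure \cite{McDiarmid}, any two events of probability at least $\xi/3$ contain graphs that coincide after deleting $O_\xi(\sqrt n)$ vertices. Thus $y-x=O_\xi(\sqrt n)$, and the interval $[x,y]$ has probability at least $1-\xi$.
\end{proof}

\end{document}
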